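\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\veps}{\varepsilon}
\newcommand{\z}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divergence}{div}

\title{A local averaging approach to the consistency of spectral clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spectral clustering, graph Laplacian, discrete to continuum limit, kernel smoothing}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Garc\'ia Trillos and Slep\v{c}ev that the eigenvalues, eigenvectors, eigenprojections and spectral clusters of a random geometric graph converge to their continuum counterparts. We replace a function on the graph by its normalized local average. This average is bounded in $H^1$ up to the boundary, so compactness is Rellich's theorem, and Jensen's inequality gives the sharp lower bound on the energy. The proof uses no matching estimate, no limit theorem for nonlocal functionals and no boundary charts. It covers Lipschitz domains, discontinuous kernels with unbounded support, and all connectivity radii $\veps_n\to0$ with $n\veps_n^d/\log n\to\infty$. The normalized Laplacians are treated as well.
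\end{abstract}

\maketitle

\section{Introduction}

Spectral clustering embeds a data set in Euclidean space by means of the first eigenvectors of a graph Laplacian, and then applies $k$-means to the embedded points. When the data are a random sample, one asks whether the resulting partition has a limit as the sample grows. Von Luxburg, Belkin and Bousquet \cite{LBB} studied this question for a fixed connectivity radius. Garc\'ia Trillos and Slep\v{c}ev \cite[Theorem 1.2]{GS18} answered it for radii that shrink almost as fast as connectivity of the graph allows.

Their proof rests on two substantial results. One is a bound on the $\infty$-transportation distance between a measure and its samples \cite{GS15}. The other is the compactness and $\Gamma$-convergence of nonlocal Dirichlet energies on Lipschitz domains \cite{BBM,Ponce}, adapted to nonconstant densities as in \cite{GS16}. The purpose of this paper is to prove their theorem without either result. The analytic core of our proof is Subsection \ref{sec:energy}. Related work is discussed in Subsection \ref{sec:discussion}.

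\subsection{Spectral clustering of a point cloud}\label{sec:setting}

Let $D\subset\R^d$ be open, bounded and connected, with Lipschitz boundary. Let $\nu$ be a probability measure on $D$ with a measurable density $\rho$ such that
\[ 0<m\le\rho\le M<\infty\quad\text{on }D, \]
and set $\rho=0$ outside $D$. Let $x_1,x_2,\dots$ be independent samples from $\nu$, and let $\nu_n=\frac1n\sum_{i\le n}\delta_{x_i}$. We identify $L^2(\nu_n)$ with $\R^n$, and write $\langle\cdot,\cdot\rangle_\mu$ and $\|\cdot\|_\mu$ for the inner product and norm of $L^2(\mu)$.

The kernel is $\eta(z)=\bm\eta(|z|)$, where $\bm\eta:[0,\infty)\to[0,\infty)$ satisfies
\begin{itemize}
\item[(K1)] $\bm\eta$ is positive and continuous at $0$;
\item[(K2)] $\bm\eta$ is non-increasing;
\item[(K3)] $\int_0^\infty\bm\eta(r)r^{d+1}\,dr<\infty$.
\end{itemize}
Put $\eta_\veps=\veps^{-d}\eta(\cdot/\veps)$, $\sigma_\eta=\int\eta(z)z_1^2\,dz$ and $\beta_\eta=\int\eta(z)\,dz$. The connectivity radius $\veps=\veps_n$ is assumed to satisfy
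\begin{equation}\label{eq:scale}
\veps_n\to0,\qquad \frac{n\veps_n^d}{\log n}\to\infty .
\end{equation}
Let $W_{ij}=\eta_\veps(x_i-x_j)$, and let $\cD$ be the diagonal matrix with $\cD_{ii}=\sum_jW_{ij}$. The unnormalized graph Laplacian $\cL_n=\cD-W$ has eigenvalues $0=\lambda_1^{(n)}\le\dots\le\lambda_n^{(n)}$. Its rescaled quadratic form is
\begin{equation}\label{eq:Gn}
G_n(u):=\frac1{\veps^2}\iint\eta_\veps(y'-y)\,(u(y')-u(y))^2\,d\nu_n(y)\,d\nu_n(y')
=\frac{2}{n\veps^2}\langle\cL_nu,u\rangle_{\nu_n}.
\end{equation}

Let $\mu$ be a probability measure on $D$ and let $U\in L^2(\mu;\R^k)$. A measurable partition $A_1,\dots,A_k$ is a \emph{$k$-means partition} for $(\mu,U)$ if there is a global minimizer $\z=(z_1,\dots,z_k)$ of
\[ \z\mapsto\int\min_i|U(x)-z_i|^2\,d\mu(x) \]
such that $z_i$ is a nearest center to $U(x)$ for every $x\in A_i$. Ties may be broken in any way. A \emph{spectral clustering of the sample} is a $k$-means partition for $(\nu_n,(u_1^n,\dots,u_k^n))$, where $u_1^n,\dots,u_k^n$ are orthonormal eigenvectors for $\lambda_1^{(n)},\dots,\lambda_k^{(n)}$.

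\subsection{Spectral clustering in the continuum}

Define
\[ G(u)=\int_D|\nabla u|^2\rho^2\,dx\quad\text{for }u\in H^1(D),\qquad G(u)=\infty\quad\text{otherwise}. \]
The limiting operator is $\cL u=-\rho^{-1}\divergence(\rho^2\nabla u)$ with Neumann boundary conditions. That is, a nonzero $u\in H^1(D)$ is an eigenfunction with eigenvalue $\lambda$ if
\[ \int_D\nabla u\cdot\nabla\varphi\,\rho^2\,dx=\lambda\langle u,\varphi\rangle_\nu\quad\text{for all }\varphi\in H^1(D). \]
We list the eigenvalues with multiplicity as $0=\lambda_1<\lambda_2\le\cdots$. A \emph{spectral clustering of $\nu$} is a $k$-means partition for $(\nu,(u_1,\dots,u_k))$, where $u_1,\dots,u_k$ are orthonormal eigenfunctions for $\lambda_1,\dots,\lambda_k$.

\subsection{Comparing discrete and continuum functions}

Following \cite{GS16}, we say that $u_n\in L^2(\nu_n)$ converges to $u\in L^2(\nu)$ in $TL^2$ if
\begin{equation}\label{eq:TL}
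\inf_\pi\Big(\iint|x-y|^2+|u(x)-u_n(y)|^2\,d\pi(x,y)\Big)^{1/2}\longrightarrow0,
\end{equation}
where $\pi$ ranges over the couplings of $\nu$ and $\nu_n$.

\subsection{Convergence of spectra and clusters: the unnormalized case}

\begin{theorem}\label{thm:main}
In the setting of Subsection \ref{sec:setting}, the following statements hold with probability one, for every $k$.
\begin{enumerate}
\item[1.] Eigenvalues: $\displaystyle\lim_{n\to\infty}\frac{2\lambda_k^{(n)}}{n\veps_n^2}=\sigma_\eta\lambda_k$.
\item[2.] Eigenvectors: Any sequence of eigenvectors $u_k^n$ for $\lambda_k^{(n)}$ with $\|u_k^n\|_{\nu_n}=1$ is precompact in $TL^2$. Each subsequential limit is an eigenfunction of $\cL$ for $\lambda_k$ with unit norm in $L^2(\nu)$.
\item[3.] Eigenprojections: Let $J=\{j:\lambda_j=\lambda_k\}$. Let $\Proj$ be the orthogonal projection onto the eigenspace of $\lambda_k$, and let $\Proj^{(n)}$ be the orthogonal projection onto the span of the eigenvectors for $\lambda_j^{(n)}$, $j\in J$. If $w_n\to w$ in $TL^2$ along a subsequence, then $\Proj^{(n)}w_n\to\Proj w$ in $TL^2$ along that subsequence.
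\item[4.] Clusters: Let $A_1^n,\dots,A_k^n$ be spectral clusterings of the samples. The tuples of restricted measures $(\nu_n|_{A_1^n},\dots,\nu_n|_{A_k^n})$ are precompact for weak convergence. Each subsequential limit equals $(\nu|_{A_1},\dots,\nu|_{A_k})$ for some spectral clustering $A_1,\dots,A_k$ of $\nu$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1.2]{GS18}. There $\rho$ is also assumed continuous, and for $d=2$ the stronger condition $\veps_n\gg(\log n)^{3/4}n^{-1/2}$ is imposed. Our proof of statement 4 applies unchanged if the constant eigenvector is discarded and the indices $2,\dots,k+1$ are used.

We deduce Theorem \ref{thm:main} from the following properties of the energies.

\begin{theorem}\label{thm:energy}
With probability one the following hold, also along subsequences.
\begin{enumerate}
\item[(i)] If $\|u_n\|_{\nu_n}$ and $G_n(u_n)$ are bounded, then a subsequence of $u_n$ converges in $TL^2$ to a function in $H^1(D)$.
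\item[(ii)] If $u_n\to u$ in $TL^2$, then $\liminf G_n(u_n)\ge\sigma_\eta G(u)$.
\item[(iii)] If $f\in C_c^\infty(\R^d)$, then $G_n(f)\to\sigma_\eta G(f)$.
\end{enumerate}
\end{theorem}

\subsection{Convergence of spectra and clusters: the normalized cases}

The matrices $\cN_n^{rw}=\cD^{-1}\cL_n$ and $\cN_n^{sym}=\cD^{-1/2}\cL_n\cD^{-1/2}$ have the same eigenvalues $\tau_1^{(n)}\le\dots\le\tau_n^{(n)}$. Let $0=\tau_1<\tau_2\le\cdots$ be the Neumann eigenvalues of $\cN^{rw}u=-\rho^{-2}\divergence(\rho^2\nabla u)$. The operator $\cN^{sym}u=\sqrt\rho\,\cN^{rw}(u/\sqrt\rho)$ has these eigenvalues too.

Clustering with $\cN^{rw}$ \cite{SM} uses the first $k$ eigenvectors, chosen orthogonal with respect to the degree weight (the weight $\rho^2\,dx$ in the continuum). They may be normalized in that weighted norm or in $L^2(\nu_n)$ (respectively $L^2(\nu)$). Clustering with $\cN^{sym}$ \cite{NJW} uses the embedding $U/|U|$, where $U$ is the vector of the first $k$ orthonormal eigenvectors.

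\begin{theorem}\label{thm:normalized}
Assume in addition that $\rho$ is continuous on $D$. With probability one, $2\tau_k^{(n)}/\veps_n^2\to(\sigma_\eta/\beta_\eta)\tau_k$ for every $k$. Moreover, statements 2, 3 and 4 of Theorem \ref{thm:main} hold for $\cN^{sym}$, and statements 2 and 4 hold for $\cN^{rw}$.
\end{theorem}

This recovers \cite[Theorem 1.5 and Corollary 1.7]{GS18}, without the assumption $\rho\in C^1(D)$ made there for the clusters of $\cN^{sym}$.

\subsection{Discussion}\label{sec:discussion}

The improved range of $\veps_n$ in dimension two is known. M\"uller and Penrose \cite{MP} obtained it for Cheeger cuts, Caroccia, Chambolle and Slep\v{c}ev \cite{CCS} for Mumford--Shah functionals, and Calder and Garc\'ia Trillos \cite{CGT} for spectra on closed manifolds. The last two papers transport the sample from an auxiliary density close to $\rho$, and it is pointed out in \cite{CCS} that this applies to \cite{GS18}. That device replaces the matching theorem, but the passage from a nonlocal energy to a local one remains to be done.

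For that passage, Burago, Ivanov and Kurylev \cite{BIK} extend a graph function to be constant on cells and then smooth it with a kernel tailored to the edge weights; see also \cite{GGHS,CGT}. This gives rates on closed manifolds, for more regular data than we allow. Among recent works, \cite{BS} relies on $\infty$-transportation maps and nonlocal energies. The compactness argument of \cite{MvG} combines transport maps, an extension beyond the domain and a mollification. Divol \cite{Divol} compares the empirical and population operators at the same radius under very weak hypotheses.

Several of our ingredients are borrowed. The local average is the Nadaraya--Watson estimator \cite{Nad,Wat}. The closest precedent we know is in Calder's lecture notes \cite{Calder}, where a kernel density estimator and its partition of unity are used to compare graph energies with nonlocal ones. Compactness through local averages is familiar for Korevaar--Schoen energies \cite{AB}, and weak limits of difference quotients are standard for nonlocal energies \cite{AMRT}. The passage from energies to spectra is the usual min--max argument. Lemma \ref{lem:kmeans} is a condensed form of arguments in \cite{Pollard} and \cite[Subsection 2.3]{GS18}.

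Our simplification is that one average does all the work. Taken directly over the sample, with a kernel unrelated to $\eta$, it gives both compactness on all of $D$ and the sharp constant $\sigma_\eta$. No transport map, second smoothing, extension across $\partial D$ or approximation of $\eta$ by step functions is needed.

\subsection{Outline of the proof}

Move each sample point by a random displacement of size at most $\delta\veps$. Given a graph function $u$, let $v(x)$ be the conditional mean of $u$ given that the displaced point is at $x$. If $\delta$ is small, all the points that contribute to $v(x)$ are neighbors in the graph. Hence $G_n(u)$ controls both $\nabla v$ and the difference between $u$ and $v$, which gives compactness. The displacement changes the length of each edge by at most $2\delta\veps$. Hence letting $\delta\to0$ gives the sharp bounds on the energy.

Section \ref{sec:prelim} lists the textbook facts we use and proves three short lemmas. Section \ref{sec:unnormalized} proves Theorems \ref{thm:energy} and \ref{thm:main}, and Section \ref{sec:normalized} proves Theorem \ref{thm:normalized}.

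\section{Preliminaries}\label{sec:prelim}

\subsection{The domain and the spectrum of $\cL$}

We use three standard properties of bounded Lipschitz domains \cite{AF}. The embedding $H^1(D)\subset L^2(D)$ is compact (Rellich's theorem). Restrictions of functions in $C_c^\infty(\R^d)$ are dense in $H^1(D)$. Finally, by the cone condition,
\begin{equation}\label{eq:volume}
|D\cap B(x,r)|\ge cr^d\qquad(x\in D,\ 0<r\le1).
\end{equation}
By the first property and the spectral theorem, $\lambda_k\to\infty$ and $L^2(\nu)$ has an orthonormal basis of eigenfunctions of $\cL$. Expansion in such a basis gives Rayleigh's principle:
\begin{itemize}
\item[(R)] Let $u_1,\dots,u_k$ be orthonormal in $L^2(\nu)$, and let $u_j$ be an eigenfunction for $\lambda_j$ for each $j<k$. Then $G(u_k)\ge\lambda_k$, with equality only if $u_k$ is an eigenfunction for $\lambda_k$.
\end{itemize}

\subsection{The smoothed empirical measure}

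Let $\psi(x)=c_d(1-|x|^2)_+^2$, with $c_d$ chosen so that $\int\psi=1$. This function is $C^1$ and satisfies $|\nabla\psi|^2\le16c_d\psi$. By (K1) we may fix $\delta_0\in(0,1]$ with $\bm\eta(2\delta_0)>0$. Throughout, $\delta$ is a rational number in $(0,\delta_0]$, and
\[ h=\delta\veps_n,\qquad \psi_h=h^{-d}\psi(\cdot/h),\qquad \theta_n=\psi_h*\nu_n . \]
Positive constants $c,C$ may depend on $D,m,M,\eta$ and $\delta$, but not on $n$ or on the functions being estimated. Estimates are asserted for large $n$. By \eqref{eq:volume},
\begin{equation}\label{eq:mass}
\int_D\psi_h(x-y)\,dx\ge c\qquad(y\in D).
\end{equation}

\begin{lemma}\label{lem:kde}
With probability one, $\|\theta_n-\psi_h*\rho\|_{L^\infty(\R^d)}\to0$ for every $\delta$.
\end{lemma}

\begin{proof}
Bernstein's inequality \cite[Section 2.8]{BLM} implies that the average of $n$ i.i.d.\ variables with values in $[0,b]$ and mean at most $M$ deviates from its mean by more than $t$ with probability at most $2\exp(-nt^2/(2b(M+t)))$. This applies to $\theta_n(x)$, whose mean is $\psi_h*\rho(x)$, with $b=c_dh^{-d}$.

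The function $\theta_n-\psi_h*\rho$ vanishes outside a fixed cube and has Lipschitz constant at most $Ch^{-d-1}$. It therefore suffices to control it on a grid of spacing $h^{d+2}$ in that cube. The grid has at most $Ch^{-d(d+2)}\le Cn^{d+2}$ points. For each $t>0$, the union bound $Cn^{d+2}\exp(-c_tnh^d)$ is summable by \eqref{eq:scale}. The Borel--Cantelli lemma completes the proof.
\end{proof}

From now on we fix a sample of distinct points for which Lemma \ref{lem:kde} holds and $\nu_n\rightharpoonup\nu$. By the law of large numbers, almost every sample qualifies. Everything that follows is deterministic in the sample.

Lemma \ref{lem:kde}, \eqref{eq:mass} and the convergence $\psi_h*\rho\to\rho$ in $L^2$ give
\begin{equation}\label{eq:theta}
\theta_n\le C\ \text{ on }\R^d,\qquad\theta_n\ge c\ \text{ on }D,\qquad\theta_n\to\rho\ \text{ in }L^2(\R^d).
\end{equation}
For $z\in\R^d$ put $\omega_{n,z}(x)=\sqrt{\theta_n(x)\theta_n(x+\veps z)}$. A geometric mean lies between its two factors, and translation is continuous in $L^2$. Thus, for each $z$,
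\begin{equation}\label{eq:omega}
\omega_{n,z}\le C,\qquad\int\omega_{n,z}^2\,dx\le C,\qquad\omega_{n,z}\to\rho\ \text{ in }L^2(\R^d),
\end{equation}
with $C$ independent of $z$.

\subsection{Convergence in $TL^2$}

By Skorokhod's representation theorem \cite[Theorem 6.7]{Bil}, there are random variables $X_n$ and $X$ on an auxiliary probability space $\Omega$, with laws $\nu_n$ and $\nu$, such that $X_n\to X$ almost surely. We write $\E$ for expectation on $\Omega$.

\begin{lemma}\label{lem:TL}
For $u_n\in L^2(\nu_n)$ and $u\in L^2(\nu)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $u_n\to u$ in $TL^2$.
\item[(b)] For some $C$ and all $f\in C_c^\infty(\R^d)$, $\ \limsup\|u_n-f\|_{\nu_n}\le C\|u-f\|_\nu$.
\item[(c)] $u_n(X_n)\to u(X)$ in $L^2(\Omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d_n$ is the distance in \eqref{eq:TL}, the triangle inequality in $L^2(\pi)$ gives $\|u_n-f\|_{\nu_n}\le\|u-f\|_\nu+(1+\Lip f)d_n$. So (a) implies (b). Next,
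\[ \|u_n(X_n)-u(X)\|_{L^2(\Omega)}\le\|u_n-f\|_{\nu_n}+\|f(X_n)-f(X)\|_{L^2(\Omega)}+\|f-u\|_\nu . \]
Under (b), the upper limit of the right side is at most $(C+1)\|u-f\|_\nu$, which can be made arbitrarily small. This gives (c). Finally, (c) implies (a) by taking for $\pi$ the law of $(X,X_n)$.
\end{proof}

By (c), limits in $TL^2$ are unique, and inner products and linear combinations pass to the limit. Also, the restrictions of $f\in C_c^\infty(\R^d)$ to the samples converge to $f$.

\subsection{Stability of $k$-means partitions}

\begin{lemma}\label{lem:kmeans}
Let $U^n\in L^2(\nu_n;\R^k)$ converge to $U$ componentwise in $TL^2$, and let the components of $U$ be linearly independent in $L^2(\nu)$. Let $(A_i^n)$ be $k$-means partitions for $(\nu_n,U^n)$. Then there is a $k$-means partition $(A_i)$ for $(\nu,U)$ such that, along a subsequence, $\nu_n|_{A_i^n}\rightharpoonup\nu|_{A_i}$ for all $i$.
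\end{lemma}

\begin{proof}
Put $Y_n=U^n(X_n)$ and $Y=U(X)$, so that $Y_n\to Y$ in $L^2(\Omega)$. The support of the law of $Y$ spans $\R^k$, and so has at least $k$ points. Let $F(Z)=\E\dist(Y,Z)^2$ for finite $Z\subset\R^k$, and define $F_n$ likewise with $Y_n$. Since $|\sqrt{F_n}-\sqrt F|\le\|Y_n-Y\|_{L^2(\Omega)}$, the centers $\z^n$ of $(A^n_i)$ satisfy $F(\z^n)\to a:=\inf_{1\le|Z|\le k}F(Z)$.

\emph{The centers converge.} Pass to a subsequence along which $Y_n\to Y$ almost surely and each $z_i^n$ either converges or tends to infinity. Let $Z$ be the set of finite limits. By Fatou's lemma, $Z$ is nonempty and $F(Z)\le a$. If $|Z|<k$, adding a point of the support that is not in $Z$ would strictly decrease $F$, which is impossible. Hence $\z^n\to\z$, where $\z$ is a minimizer with distinct entries.

\emph{Ties have probability zero.} Let $N_i$ be the event that $z_i$ is a nearest center to $Y$, and let $j\ne i$. Let $E$ be either $N_i$ or $N_i\setminus N_j$. Outside $E$, some center other than $z_i$ is nearest. So moving $z_i$ to $p$ increases $F$ by at most $\E[(|Y-p|^2-|Y-z_i|^2)\one_E]$. This quantity is therefore nonnegative for all $p$, which forces $\E[(Y-z_i)\one_E]=0$. Subtracting the two cases gives $\E[(Y-z_i)\one_{N_i\cap N_j}]=0$. The same holds with $z_j$ in place of $z_i$. As $z_i\ne z_j$, the event $N_i\cap N_j$ is null.

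Let $(A_i)$ be a partition with centers $\z$. Almost surely $Y$ has a strictly nearest center, so $\one_{A_i^n}(X_n)=\one_{A_i}(X)$ for large $n$. By bounded convergence, $\E[g(X_n)\one_{A_i^n}(X_n)]\to\E[g(X)\one_{A_i}(X)]$ for every bounded continuous $g$.
\end{proof}

\section{Spectral convergence for unnormalized graph Laplacians}\label{sec:unnormalized}

\subsection{Convergence of the energies}\label{sec:energy}

Where $\theta_n(x)>0$, define
\[ dp_x(y)=\frac{\psi_h(x-y)}{\theta_n(x)}\,d\nu_n(y), \]
and put $p_x=0$ elsewhere. In the first case $p_x$ is a probability measure on the sample points in $B(x,h)$. Since $\int\psi_h=1$,
\begin{equation}\label{eq:disint}
\nu_n=\int_{\R^d}p_x\,\theta_n(x)\,dx .
\end{equation}
The \emph{local average} of $u\in L^2(\nu_n)$ is $v(x)=\int u\,dp_x$. By \eqref{eq:theta}, it is $C^1$ in a neighborhood of $\overline D$.

\begin{lemma}\label{lem:average}
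For all $u\in L^2(\nu_n)$ and $f\in C_c^\infty(\R^d)$,
\begin{align}
\|v\|_{H^1(D)}^2&\le C\big(\|u\|_{\nu_n}^2+G_n(u)\big),\label{eq:H1}\\
\|u-f\|_{\nu_n}^2&\le C\big(\|v-f\|_\nu^2+\veps^2G_n(u)+\veps^2(\Lip f)^2\big).\label{eq:close}
\end{align}
\end{lemma}

\begin{proof}
Both bounds come from the local oscillation
\[ R(x)=h^{-d}\int_{B(x,h)}(u(y)-v(x))^2\,d\nu_n(y),\qquad x\in D . \]
For $x\in D$ we have $p_x\le Ch^{-d}\nu_n|_{B(x,h)}$, so Jensen's inequality gives
\[ R(x)\le Ch^{-2d}\iint_{B(x,h)^2}(u(y)-u(y'))^2\,d\nu_n(y)\,d\nu_n(y'). \]
Integrate over $x$. A pair $y,y'$ contributes only for $x$ in a set of volume at most $Ch^d$, and only if $|y-y'|\le2h$. In that case $\eta_\veps(y'-y)\ge\veps^{-d}\bm\eta(2\delta)\ge ch^{-d}$. Hence
\begin{equation}\label{eq:R}
\int_DR\,dx\le C\veps^2G_n(u).
\end{equation}

Differentiating $\theta_nv=\psi_h*(u\nu_n)$ gives
\[ \theta_n(x)\nabla v(x)=\int\nabla\psi_h(x-y)\,(u(y)-v(x))\,d\nu_n(y). \]
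Since $|\nabla\psi_h|^2\le Ch^{-d-2}\psi_h$, the Cauchy--Schwarz inequality yields $\theta_n^2|\nabla v|^2\le Ch^{-2}\theta_nR$. By \eqref{eq:theta} and \eqref{eq:R}, $\int_D|\nabla v|^2\le CG_n(u)$. By Jensen's inequality and \eqref{eq:disint}, $c\int_Dv^2\le\int v^2\theta_n\le\|u\|_{\nu_n}^2$. This proves \eqref{eq:H1}.

For \eqref{eq:close}, write $u(y)-f(y)$ as the sum of $u(y)-v(x)$, $v(x)-f(x)$ and $f(x)-f(y)$. By \eqref{eq:mass},
\begin{align*}
c\|u-f\|_{\nu_n}^2&\le\int_D\int\psi_h(x-y)\,(u(y)-f(y))^2\,d\nu_n(y)\,dx\\
&\le C\int_DR\,dx+3\int_D(v-f)^2\theta_n\,dx+3h^2(\Lip f)^2 .
\end{align*}
Now use \eqref{eq:R} and $\theta_n\le C\rho$ on $D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:energy}]
\textbf{Compactness.} Fix $\delta$, and let $v_n$ be the local average of $u_n$. By \eqref{eq:H1} and Rellich's theorem, a subsequence of $v_n$ converges in $L^2(D)$ to some $u\in H^1(D)$. Along it, \eqref{eq:close} gives $\limsup\|u_n-f\|_{\nu_n}\le C\|u-f\|_\nu$ for all $f\in C_c^\infty(\R^d)$. By Lemma \ref{lem:TL}, $u_n\to u$ in $TL^2$. This proves (i).

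\smallskip
\textbf{An identity for the energy.} Insert \eqref{eq:disint} for both copies of $\nu_n$ in \eqref{eq:Gn}, and write the second base point as $x+\veps z$. This gives
\begin{equation}\label{eq:identity}
G_n(u)=\int_{\R^d}\int_{\R^d}Q(x,z)\,\omega_{n,z}(x)^2\,dx\,dz,
\end{equation}
where
\[ Q(x,z)=\iint\bm\eta\Big(\frac{|y'-y|}{\veps}\Big)\Big(\frac{u(y')-u(y)}{\veps}\Big)^2\,dp_x(y)\,dp_{x+\veps z}(y'). \]
Here $y$ and $y'$ are within $\delta\veps$ of $x$ and $x+\veps z$, respectively. By (K2), the factor involving $\bm\eta$ lies between
\[ \eta^-_\delta(z):=\bm\eta(|z|+2\delta)\qquad\text{and}\qquad\eta^+_\delta(z):=\bm\eta\big((|z|-2\delta)_+\big). \]
As $\delta\to0$, both functions converge to $\eta$ almost everywhere, because a monotone function has countably many discontinuities. Both are at most $\eta_1^+$, and $\eta_1^+(z)(|z|+2)^2$ is integrable by (K2) and (K3). We write $\partial_z^\veps g(x)=(g(x+\veps z)-g(x))/\veps$.

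\smallskip
\textbf{Lower bound.} Let $u_n\to u$ in $TL^2$. Passing to a subsequence, we may assume that $G_n(u_n)$ has a finite limit $\ell$. Fix $\delta$. By the compactness step and uniqueness of limits, $u\in H^1(D)$, and along a further subsequence the averages $v_n$ are bounded in $H^1(D)$ and converge to $u$ in $L^2(D)$. Jensen's inequality in \eqref{eq:identity} gives
\begin{equation}\label{eq:jensen}
G_n(u_n)\ge\int_{\R^d}\eta_\delta^-(z)\,\|\omega_{n,z}\,\partial_z^\veps v_n\|_{L^2(\R^d)}^2\,dz .
\end{equation}
Fix $z$ and an open set $K\Subset D$. For large $n$ we have $\|\partial_z^\veps v_n\|_{L^2(K)}\le|z|\,\|\nabla v_n\|_{L^2(D)}$. For $\varphi\in C_c^\infty(K)$,
\[ \int\varphi\,\partial_z^\veps v_n=\int v_n\,\partial_{-z}^\veps\varphi\longrightarrow-\int u\,z\cdot\nabla\varphi=\int\varphi\,z\cdot\nabla u . \]
Thus $\partial_z^\veps v_n\rightharpoonup z\cdot\nabla u$ weakly in $L^2(K)$. By \eqref{eq:omega}, also $\omega_{n,z}\,\partial_z^\veps v_n\rightharpoonup\rho\,z\cdot\nabla u$ weakly in $L^2(K)$. By lower semicontinuity of the norm, and since $K$ is arbitrary,
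\[ \liminf_{n\to\infty}\|\omega_{n,z}\,\partial_z^\veps v_n\|_{L^2(\R^d)}^2\ge\int_D(z\cdot\nabla u)^2\rho^2\,dx . \]
Fatou's lemma in \eqref{eq:jensen} and radial symmetry now give $\ell\ge G(u)\int\eta_\delta^-(z)z_1^2\,dz$. Letting $\delta\to0$ proves (ii).

\smallskip
\textbf{Upper bound.} Let $f\in C_c^\infty(\R^d)$ and $L=\Lip f$. By \eqref{eq:identity},
\[ G_n(f)\le\int_{\R^d}\eta_\delta^+(z)\int_{\R^d}\big(|\partial_z^\veps f|+2L\delta\big)^2\,\omega_{n,z}^2\,dx\,dz . \]
For each $z$, $\partial_z^\veps f\to z\cdot\nabla f$ uniformly and $\omega_{n,z}^2\to\rho^2$ in $L^1$. The inner integral is at most $CL^2(|z|+2)^2$. By dominated convergence,
\[ \limsup_{n\to\infty}G_n(f)\le\int_{\R^d}\eta_\delta^+(z)\int_D\big(|z\cdot\nabla f|+2L\delta\big)^2\rho^2\,dx\,dz . \]
As $\delta\to0$, the right side tends to $\sigma_\eta G(f)$, again by dominated convergence. Together with (ii), this proves (iii).
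\end{proof}

\subsection{Convergence of eigenvalues and eigenvectors}

Put $\Lambda_k^n=2\lambda_k^{(n)}/(n\veps_n^2)$. By \eqref{eq:Gn}, these are the eigenvalues of the form $G_n$ on $L^2(\nu_n)$.

\begin{proposition}\label{prop:basis}
For each $n$, let $u_1^n,\dots,u_n^n$ be any orthonormal basis of eigenvectors for $\lambda_1^{(n)},\dots,\lambda_n^{(n)}$. Every subsequence has a further subsequence along which, for all $k$,
\[ \Lambda_k^n\to\sigma_\eta\lambda_k\qquad\text{and}\qquad u_k^n\to u_k\ \text{ in }TL^2, \]
where $u_1,u_2,\dots$ are orthonormal eigenfunctions of $\cL$ for $\lambda_1,\lambda_2,\dots$.
\end{proposition}

\begin{proof}
Fix $k$ and $\gamma>0$. Approximating the first $k$ eigenfunctions in $H^1(D)$, we find $f_1,\dots,f_k\in C_c^\infty(\R^d)$, linearly independent on $D$, such that $G(f)\le(\lambda_k+\gamma)\|f\|_\nu^2$ on their span. By Theorem \ref{thm:energy}(iii) and polarization, the $k\times k$ matrices of $G_n$ and $\|\cdot\|_{\nu_n}^2$ in this basis converge to those of $\sigma_\eta G$ and $\|\cdot\|_\nu^2$. The last matrix is positive definite. The min--max principle therefore gives $\limsup\Lambda_k^n\le\sigma_\eta(\lambda_k+\gamma)$, and $\gamma$ is arbitrary.

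In particular, $G_n(u_k^n)=\Lambda_k^n$ is bounded for each $k$. By Theorem \ref{thm:energy}(i) and a diagonal argument, we may assume that $u_k^n\to u_k$ for all $k$. The limits are orthonormal. By Theorem \ref{thm:energy}(ii),
\begin{equation}\label{eq:chain}
\sigma_\eta G(u_k)\le\liminf\Lambda_k^n\le\limsup\Lambda_k^n\le\sigma_\eta\lambda_k .
\end{equation}
Suppose inductively that $u_j$ is an eigenfunction for $\lambda_j$ for each $j<k$. Then (R) gives $G(u_k)\ge\lambda_k$. So equality holds throughout \eqref{eq:chain}, and by (R) again $u_k$ is an eigenfunction for $\lambda_k$.
\end{proof}

Statement 1 of Theorem \ref{thm:main} follows, since the initial subsequence was arbitrary. So does statement 2, since any unit eigenvector for $\lambda_k^{(n)}$ is the $k$-th member of some ordered orthonormal eigenbasis.

\subsection{Convergence of eigenprojections}\label{sec:proj}

By statement 1, for large $n$ the eigenvalues $\lambda_j^{(n)}$ with $j\in J$ differ from all those with $j\notin J$. Let $w_n\to w$ along a subsequence. Along any further subsequence given by Proposition \ref{prop:basis},
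\[ \Proj^{(n)}w_n=\sum_{j\in J}\langle w_n,u_j^n\rangle_{\nu_n}u_j^n\longrightarrow\sum_{j\in J}\langle w,u_j\rangle_\nu\,u_j=\Proj w\quad\text{in }TL^2 . \]
The limit does not depend on the further subsequence, which proves statement 3.

\subsection{Convergence of the clusters}

Given any subsequence, Proposition \ref{prop:basis} provides a further one along which the embeddings $(u_1^n,\dots,u_k^n)$ converge to a vector of orthonormal eigenfunctions $(u_1,\dots,u_k)$. Lemma \ref{lem:kmeans} then provides one along which the clusters converge to a spectral clustering of $\nu$. This proves statement 4 and completes the proof of Theorem \ref{thm:main}. \qed

\section{Spectral convergence for normalized graph Laplacians}\label{sec:normalized}

Assume now that $\rho$ is continuous on $D$. Let $q_n=\eta_\veps*\nu_n$, so that $q_n(x_i)=\cD_{ii}/n$.

\begin{lemma}\label{lem:degree}
For large $n$ we have $c\le q_n\le C$ on $D$. Moreover, $q_n(X_n)\to\beta_\eta\rho(X)$ almost surely on $\Omega$.
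\end{lemma}

\begin{proof}
Since $\eta_\veps\ge c\psi_h$, we have $q_n\ge c\theta_n\ge c$ on $D$. Inserting \eqref{eq:disint} in the definition of $q_n$ gives
\[ \int\eta_\delta^-(z)\,\theta_n(y+\veps z)\,dz\le q_n(y)\le\int\eta_\delta^+(z)\,\theta_n(y+\veps z)\,dz . \]
In particular $q_n\le C$. Whenever $X_n\to X\in D$, Lemma \ref{lem:kde} and the continuity of $\rho$ give $\theta_n(X_n+\veps z)\to\rho(X)$ for every $z$. Take $y=X_n$, let $n\to\infty$ by dominated convergence, and then let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:normalized}]
By Lemmas \ref{lem:degree} and \ref{lem:TL}, $u_n\to u$ in $TL^2$ implies $\sqrt{q_n}\,u_n\to\sqrt{\beta_\eta\rho}\,u$ in $TL^2$. Consider the inner products $\langle q_n\,\cdot\,,\cdot\rangle_{\nu_n}$ and $\langle\beta_\eta\rho\,\cdot\,,\cdot\rangle_\nu$. Their norms are uniformly equivalent to the original ones, and they pass to the limit under $TL^2$ convergence. These are the only properties of the inner products used in Proposition \ref{prop:basis}, so that proposition holds for them too.

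Relative to the new inner products, $G_n$ has eigenvalues $2\tau_k^{(n)}/\veps_n^2$ and the eigenvectors of $\cN_n^{rw}$. Likewise, $G$ has eigenvalues $\tau_k/\beta_\eta$ and the eigenfunctions of $\cN^{rw}$. This proves the convergence of eigenvalues, and the subsequential convergence $u_k^n\to u_k$ of weighted orthonormal eigenvectors. Since $\|u_k^n\|_{\nu_n}\to\|u_k\|_\nu>0$, we may also rescale these to unit unweighted norm. Statements 2 and 4 for $\cN^{rw}$ follow as before.

The $L^2(\nu_n)$-orthonormal eigenbases of $\cN_n^{sym}$ are exactly the families $\bar u_k^n=\sqrt{q_n}\,u_k^n$. Along the same subsequences they converge to $\bar u_k=\sqrt{\beta_\eta\rho}\,u_k$, which are orthonormal eigenfunctions of $\cN^{sym}$. This gives statement 2, and statement 3 follows as in Subsection \ref{sec:proj}.

Finally, put $U^n=(\bar u_1^n,\dots,\bar u_k^n)$ and $U=(\bar u_1,\dots,\bar u_k)$. Since $\tau_2>0$, the zero eigenvalue is simple in the limit and for large $n$. Hence $\bar u_1$ and $\bar u_1^n$ are nonzero multiples of $\sqrt\rho$ and $\sqrt{q_n}$, and neither $U$ nor $U^n$ vanishes. The unit vectors $(U^n/|U^n|)(X_n)$ therefore converge to $(U/|U|)(X)$ in probability, and so in $L^2(\Omega)$. The components of $U/|U|$ are linearly independent because those of $U$ are. Lemma \ref{lem:kmeans} gives statement 4.
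\end{proof}

\end{document}
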